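\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ES}{\textup{\textsc{Equal Sums}}}
\newcommand{\MI}{\textup{\textsc{Minkowski}}}
\newcommand{\DI}{\textup{\textsc{Dirichlet}}}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Equal Subset Sums at the Pigeonhole Bound]{Equal Subset Sums at the
Pigeonhole Bound and the Theorems of Minkowski and Dirichlet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Papadimitriou's problem of finding two subsets with the
same sum among $n$ positive integers whose total is below $2^n-1$. It
is shown to be polynomially equivalent to the search problems attached
to Minkowski's theorem on linear forms and to Dirichlet's theorem on
simultaneous approximation. The proof replaces a given lattice by a
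nearby one which is defined by a single congruence. We also show that
all three problems become NP-hard when the bound in the existence
theorem is missed by an exponentially small relative amount.
\end{abstract}

\maketitle

\section{Introduction}

The complexity of finding objects which exist by the pigeonhole
principle was first studied systematically by Papadimitriou
\cite{Pap}, who introduced for this purpose the class PPP. One of his
examples concerns subset sums. Call a non-zero vector
$x\in\{0,\pm1\}^n$ a \emph{relation} for the integers $a_1,\dots,a_n$
if $a_1x_1+\dots+a_nx_n=0$, and a \emph{relation modulo} $m$ if this
sum is divisible by $m$. A relation exists exactly when two different
subsets of the indices give the same sum.

\medskip\noindent
\ES. Given positive integers $a_1,\dots,a_n$ with
$a_1+\dots+a_n<2^n-1$, find a relation.

\medskip
Ban, Jain, Papadimitriou, Psomas and Rubinstein \cite{Ban} studied two
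further problems of this kind. Throughout, $\|\cdot\|$ is the maximum
norm, and numbers are written in binary.

\medskip\noindent
\MI. Given a matrix $B\in\Q^{k\times k}$ with $0<|\det B|<1$, find a
non-zero $z\in\Z^k$ with $\|Bz\|<1$.

\medskip\noindent
\DI. Given $\alpha\in\Q^k$ and a positive integer $N$, find $q\in\Z$
and $p\in\Z^k$ with $1\le q\le N^k$ and $\|q\alpha-p\|<1/N$.

\medskip
It is known that \MI\ lies in PPP and that the other two problems
reduce to it, see \cite{Ban,SZZ}. For none of the three is it known
whether it is complete for PPP. In the opposite direction, Hoberg,
Ramadas, Rothvoss and Yang \cite{HRRY} obtained from nearly equal
subset sums a version of Minkowski's theorem which is weaker by a
polynomial factor. For recent work on dense variants of these
problems, see \cite{CDSW}.

In this paper we ask whether \MI\ itself reduces to \ES\ and to \DI.
Theorem~\ref{equiv} gives a positive answer in both cases. Hence the
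three questions about completeness are one and the same question. We
do not decide that question.

The reduction to \ES\ rests on the following result, which passes from
a lattice to subset sums with almost no change in the determinant.

\begin{theorem}\label{transfer}
Let $B\in\Q^{k\times k}$ be non-singular and let $0<\eta<1$ be
rational. One can compute in polynomial time a positive integer $s$,
bounded by a polynomial in the size of $B$ and $\eta$, with the
following property. For every integer $\nu\ge1$ and $n=\nu ks$ there
are positive integers $m$ and $b_1,\dots,b_n\le m$ such that
\begin{equation}\label{modulus}
m\le 2^n\bigl((1+\eta)^k|\det B|\bigr)^{\nu},
\end{equation}
and every relation modulo $m$ for $b_1,\dots,b_n$ yields a non-zero
$z\in\Z^k$ with $\|Bz\|<1$. The numbers $m,b_1,\dots,b_n$, and the
vector $z$ belonging to a given relation, can be computed in time
polynomial in $\nu$ and in the size of $B$ and $\eta$.
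\end{theorem}

A \emph{reduction} of one search problem to another consists of two
polynomial time maps. The first sends instances to instances, and the
second sends any solution of the new instance to a solution of the
given one.

\begin{theorem}\label{equiv}
Each of the problems \ES, \MI\ and \DI\ reduces to each of the others.
\end{theorem}

For \DI\ we use the next lemma. It shows in particular that \MI\ in
dimension $k\ge2$ reduces to \DI\ in dimension $k-1$.

\begin{lemma}\label{dirform}
Let $B\in\Q^{k\times k}$ be non-singular, $k\ge2$, and let $h\ge8$ be
an integer. One can compute in polynomial time a vector
$\alpha\in\Q^{k-1}$, a positive integer $N$ and a rational number
\begin{equation}\label{Qbound}
Q\ge\Bigl(1-\frac{3k}{h}\Bigr)\frac{N^{k-1}}{|\det B|}
\end{equation}
such that the system
\begin{equation}\label{system}
1\le q\le Q,\qquad \|q\alpha-p\|<1/N
\end{equation}
has the following properties.
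\begin{itemize}
\item[\rm(i)] Every integer solution $(q,p)$ yields in polynomial time
a non-zero $z\in\Z^k$ with $\|Bz\|<1$.
\item[\rm(ii)] If $\|Bz\|\le1/2$ for some non-zero $z\in\Z^k$, then
there is an integer solution.
\end{itemize}
\end{lemma}

Theorem~\ref{transfer} also applies to subset sums which are only
nearly equal.

\begin{theorem}\label{balancing}
Fix $0<\epsilon<1$. Suppose that for all sufficiently large $n$ and
all rationals $\xi_1,\dots,\xi_n\in[0,1]$ an oracle returns a non-zero
$x\in\{0,\pm1\}^n$ with
$$|\xi_1x_1+\dots+\xi_nx_n|\le 2^{-n+n^{1-\epsilon}}.$$
Then, given a non-singular $B\in\Q^{k\times k}$ and an integer
$h\ge1$, one can find a non-zero $z\in\Z^k$ with
$$\|Bz\|\le\Bigl(1+\frac1h\Bigr)|\det B|^{1/k}$$
with one call to the oracle, in time polynomial in $h$ and the size of
$B$.
\end{theorem}

For $\epsilon=1/2$ the result of \cite{HRRY} gives a polynomial in $k$
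in place of $1+1/h$.

We then turn to instances which lie just outside the range of the
three existence theorems. If no restriction is imposed, it is NP-hard
to decide whether a solution exists \cite{vEB,WY,Lag}. We show that
the hardness begins exponentially close to the pigeonhole bound.

\begin{theorem}\label{threshold}
Consider the problem of deciding whether given positive integers with
$$a_1+\dots+a_n\le 2^n-1+d,$$
where $d\ge0$ is an integer, have a relation.
\begin{itemize}
\item[\rm(i)] It can be solved with $O(n^3(d+1))$ arithmetic
operations.
\item[\rm(ii)] For every $0<\epsilon<1$ it is NP-complete under the
restriction $d\le2^{n^\epsilon}$.
\item[\rm(iii)] If the Exponential Time Hypothesis holds, there is a
$\gamma>0$ such that it cannot be solved in time
$(d+1)^{\gamma}n^{O(1)}$.
\end{itemize}
\end{theorem}

Part (i) adapts an observation of Jin and Wu \cite{JW}. It is included
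to show that (iii) is best possible up to the value of $\gamma$. Part
(ii) has counterparts for the other two problems.

\begin{coro}\label{others}
For every $0<\epsilon<1$ the following questions are NP-hard.
\begin{itemize}
\item[\rm(i)] Given $B\in\Q^{k\times k}$ with
$0<|\det B|\le1+2^{-k+k^\epsilon}$, is there a non-zero $z\in\Z^k$
with $\|Bz\|<1$?
\item[\rm(ii)] Given $\alpha\in\Q^k$, a positive integer $N$ and a
rational $Q\ge(1-2^{-k+k^\epsilon})N^k$, does \eqref{system} have an
integer solution?
\end{itemize}
\end{coro}

By contrast, for $|\det B|=1$ the first question is answered by the
theorem of Haj\'os \cite{Hajos}: there is no such $z$ exactly when,
after a permutation of the coordinates, $B\Z^k$ has a triangular basis
with unit diagonal.

Finally, one may restrict the largest element instead of the sum. Let
$f(n)$ be the least possible maximum of $n$ positive integers without
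a relation. Erd\H{o}s's conjecture that $f(n)\gg2^n$ has recently been
disproved, see \cite{AB}, and at present one knows that
$2^nn^{-1/2}\ll f(n)\ll2^nn^{-1/3}$, see \cite{Alexeev,Chak}. Although
the order of $f(n)$ is unknown, hardness begins directly above this
bound as well.

\begin{theorem}\label{erdos}
Fix $0<\epsilon<1$. Unless $\mathrm{NP}\subset\mathrm{P/poly}$, no
polynomial time algorithm decides, for all $n$ and all sets of $n$
positive integers not exceeding $(1+\epsilon)f(n)$, whether the subset
sums are distinct.
\end{theorem}

\section{The Lattice $\Lambda(g,m)$, Subset Sums and Linear
Congruences}\label{lattice}

For a row vector $g\in\Z^k$ and a positive integer $m$ put
$$\Lambda(g,m)=\{y\in\Z^k:\ gy\equiv0 \pmod m\}.$$
This lattice has index $m/\gcd(g_1,\dots,g_k,m)$ in $\Z^k$.

We write $e_1,\dots,e_k$ for the standard basis. For a $k\times k$
matrix $X$ we let $\|X\|$ be the operator norm belonging to the
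maximum norm, that is, the largest absolute row sum. It bounds all
eigenvalues, so $|\det X|\le\|X\|^k$. By Kannan and Bachem \cite{KB},
Hermite normal forms and their transformation matrices can be computed
in polynomial time. Thus we can find in polynomial time a basis of
$\Lambda(g,m)$. We can also factor a non-singular integer matrix as
$C=UH$, with $U$ unimodular and $H$ upper triangular.

Given positive integers $a=(a_1,\dots,a_n)$, let $B(a)$ be one half of
a basis matrix of $\Lambda(a,m)$, where $m=a_1+\dots+a_n+1$. Then
\begin{equation}\label{detBa}
|\det B(a)|\le 2^{-n}(a_1+\dots+a_n+1).
\end{equation}
For $x\in\{0,\pm1\}^n$ we have $|ax|<m$. Hence the non-zero points of
$B(a)\Z^n$ of norm less than $1$ are precisely the points $x/2$, where
$x$ is a relation for $a$.

To go from lattices to subset sums we use binary digits. For $s\ge1$,
\begin{equation}\label{digits}
\Bigl\{\sum_{j=0}^{s-1}2^jx_j:\ x_j\in\{0,\pm1\}\Bigr\}
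=\{y\in\Z:\ |y|<2^s\},
\end{equation}
and the sum is zero only if all $x_j$ are zero. So the relations
modulo $m$ for the numbers $2^jg_i$, $0\le j<s$, give exactly the
non-zero points of $\Lambda(g,m)$ of norm less than $2^s$. A passage
of this kind from lattices to subset sums also underlies the disproof
of Erd\H{o}s's conjecture \cite{AB}.

It remains to bring an arbitrary lattice close to one of the form
$\Lambda(g,m)$. Let $J$ be the matrix with $Je_i=e_{i+1}$ for $i<k$
and $Je_k=0$, so that $\|J\|\le1$.

\begin{lemma}\label{perturb}
Let $C=UH$ be an integer $k\times k$ matrix, with $U$ unimodular and
$H$ upper triangular. Let $t$ be an integer such that $M=tC+UJ$ is
non-singular, and put $m=|\det M|$. Denote the columns of $M$ by
$c_1,\dots,c_k$ and put $c_0=Ue_1$. Then $W=(c_0,c_1,\dots,c_{k-1})$
is unimodular, and the first row $g$ of $W^{-1}$ satisfies
$$|gc_k|=m,\qquad M\Z^k=\Lambda(g,m).$$
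\end{lemma}

The idea behind this lemma is not new. Aliev and Gruber
\cite[Theorem~1.1]{AG} add a fixed integer matrix to a large multiple
of a given one so that its maximal minors become coprime, and a
similar step occurs in Davenport \cite{Dav}. Paz and Schnorr \cite{PS}
approximate lattices in polynomial time by lattices with cyclic factor
group. The explicit choice of a triangular matrix plus an adjacent
diagonal of ones appears in \cite{SVC}. Martin \cite{Martin} uses such
approximations to reduce the approximate shortest vector problem to
simultaneous approximation. Our task is to keep track of the
determinant, so that the new instance still satisfies the hypothesis
of the existence theorem.

\section{Proof of Lemma \ref{perturb}}

The columns of $U^{-1}W$ are $e_1$ and $tHe_i+e_{i+1}$ for
$1\le i<k$. Since $He_i$ is a combination of $e_1,\dots,e_i$, this
integer matrix is upper triangular with unit diagonal. Hence $W$ is
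unimodular, and the entries of $g$ are coprime integers.

The columns of $W^{-1}M$ are $e_2,\dots,e_k$ and $W^{-1}c_k$.
Therefore $gc_i=0$ for $1\le i<k$, and $|gc_k|=|\det(W^{-1}M)|=m$. It
follows that $M\Z^k\subset\Lambda(g,m)$. Both lattices have index $m$
in $\Z^k$, so they are equal.

\section{Proof of Theorem \ref{transfer}}

Let $D$ be a positive common denominator of the entries of $B$, and
factor $C_0=DB$ as $U_0H_0$ as in Section~\ref{lattice}. Put
$$\delta=\eta/8,\qquad \rho=\|U_0\|\,\|C_0^{-1}\|.$$
Let $s$ be the least positive integer with $2^s\ge D(\rho+1)/\delta$,
and let $t=\lceil(1+2\delta)2^s/D\rceil$. Then
\begin{equation}\label{tbounds}
(1+2\delta)2^s\le tD\le(1+3\delta)2^s,\qquad \rho/t\le\delta.
\end{equation}
The number $s$ is polynomially bounded and does not depend on $\nu$.

Let $C$, $U$ and $H$ be the block diagonal matrices made of $\nu$
copies of $C_0$, $U_0$ and $H_0$. Then $C=UH$ and $H$ is upper
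triangular. With $J$ of order $\nu k$ we have
$$M=tC+UJ=(I+F)\,tC,\qquad F=t^{-1}UJC^{-1}.$$
The norm of a block diagonal matrix is the largest norm of a block, so
$\|F\|\le\rho/t\le\delta$. In particular $M$ is non-singular, and by
\eqref{tbounds}
$$m=|\det M|\le(1+\delta)^{\nu k}(tD)^{\nu k}|\det B|^{\nu}
\le\bigl((1+\delta)(1+3\delta)2^s\bigr)^{\nu k}|\det B|^{\nu}.$$
As $(1+\delta)(1+3\delta)\le1+\eta$, this gives \eqref{modulus}.

By Lemma~\ref{perturb}, $M\Z^{\nu k}=\Lambda(g,m)$. Let
$b_1,\dots,b_n$ be the representatives in $\{1,\dots,m\}$ of the
residues
$$2^jg_i \bmod m,\qquad 1\le i\le\nu k,\quad 0\le j<s.$$
By \eqref{digits}, a relation modulo $m$ for these numbers gives a
non-zero $y\in\Lambda(g,m)$ with $\|y\|<2^s$. Then $w=M^{-1}y$ is a
non-zero integer vector. Split it into blocks
$w_1,\dots,w_\nu\in\Z^k$. Using \eqref{tbounds} and
$(1-\delta)(1+2\delta)\ge1$, we obtain
$$2^s>\|y\|\ge(1-\delta)\,\|tCw\|=(1-\delta)\,tD\max_i\|Bw_i\|
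\ge2^s\max_i\|Bw_i\|.$$
So any non-zero block serves as $z$. Apart from one Hermite normal
form, the computations are products, determinants and inverses of
matrices of polynomial size, and they take polynomial time.

\section{Proof of Lemma \ref{dirform}}

Here we apply Lemma~\ref{perturb} to a multiple of the inverse of $B$.
Let $D$ be a positive common denominator of the entries of $B^{-1}$
and factor $C=DB^{-1}$ as $UH$. Put
$$\tau=\lceil h\|BU\|\rceil,\qquad t=(h-2)\tau,\qquad N=hD\tau,
\qquad M=tC+UJ.$$
Then
$$X:=\frac{BM}{N}=\Bigl(1-\frac2h\Bigr)(I+F),\qquad
F=\frac{BUJ}{tD},\qquad \|F\|\le\frac1h.$$
Consequently, for all real $y\ne0$,
\begin{equation}\label{Xbounds}
\Bigl(1-\frac3h\Bigr)\|y\|\le\|Xy\|<\|y\|.
\end{equation}
Thus $X$ is invertible with $\|X^{-1}\|\le(1-3/h)^{-1}$, and so
$$|\det X|\ge(1-3/h)^k\ge1-3k/h.$$
Put $m=|\det M|=N^k|\det X|/|\det B|$ and $Q=m/N$. Then \eqref{Qbound}
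holds.

By Lemma~\ref{perturb} the vectors $c_0,\dots,c_{k-1}$ form a basis of
$\Z^k$, and
$$c_k=\mu c_0+\beta_1c_1+\dots+\beta_{k-1}c_{k-1}$$
with integers $\beta_i$ and $\mu=\pm m$. Put $\alpha_i=\beta_i/\mu$.
Every $z\in\Z^k$ can be written uniquely as
$z=qc_0+p_1c_1+\dots+p_{k-1}c_{k-1}$ with integers $q,p_i$.
Eliminating $c_0$, we find that
\begin{equation}\label{zy}
z=My,\qquad Bz=NXy,\qquad\text{where } y=(p-q\alpha,\ q/\mu).
\end{equation}

(i): If $(q,p)$ solves \eqref{system}, then $y\ne0$ and
$\|y\|\le1/N$. Hence $z\neq0$, and $\|Bz\|<1$ by \eqref{Xbounds} and
\eqref{zy}.

(ii): If $z\ne0$ and $\|Bz\|\le1/2$, then \eqref{Xbounds},
\eqref{zy} and $h\ge8$ give $\|y\|\le4/(5N)$. Thus $|q|\le Q$ and
$\|q\alpha-p\|<1/N$. If $q$ were zero, then $p$ and hence $z$ would be
zero. So one of $\pm(q,p)$ solves \eqref{system}.

\section{Proof of Theorem \ref{equiv}}

We begin with the two new reductions. Let $B$ be an instance of \MI\
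and put $\Delta=|\det B|<1$.

Apply Theorem~\ref{transfer} with $\nu=1$ and $\eta=(1-\Delta)/(2k)$.
Since
$$(1+\eta)^k\Delta\le e^{(1-\Delta)/2}e^{\Delta-1}<1,$$
we have $m\le2^n-1$. Consider the $3n$ positive integers
\begin{equation}\label{list1}
b_1,\dots,b_n,\quad m,\ 2m,\ \dots,\ 2^{2n-1}m.
\end{equation}
Their sum is at most
$$(2^{2n}+n-1)(2^n-1)=2^{3n}-2^{2n}+(n-1)(2^n-1)<2^{3n}-1,$$
so they form an instance of \ES. By the remark after \eqref{digits},
the first $n$ entries of a relation for \eqref{list1} cannot all
vanish. They therefore form a relation modulo $m$ for
$b_1,\dots,b_n$, and Theorem~\ref{transfer} gives the required $z$.
Thus \MI\ reduces to \ES.

For the reduction to \DI\ we may assume that $k\ge2$, since for $k=1$
the solution is $z=1$. Apply Lemma~\ref{dirform} with
$h=\max\{8,\lceil3k/(1-\Delta)\rceil\}$. Then $Q\ge N^{k-1}$ by
\eqref{Qbound}. Every solution of the instance $(\alpha,N)$ of \DI\
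therefore solves \eqref{system}, and part (i) of the lemma gives $z$.

For completeness we recall the two known reductions. If $a$ is an
instance of \ES, then $|\det B(a)|<1$ by \eqref{detBa}, and a solution
$z$ of \MI\ for $B(a)$ gives the relation $2B(a)z$. If $(\alpha,N)$ is
an instance of \DI\ in dimension $k$, then the linear map
$$(p,q)\longmapsto\Bigl(N(p-q\alpha),\ \frac{q}{N^k+1}\Bigr)$$
has determinant $N^k/(N^k+1)<1$. A solution of \MI\ for this map
satisfies $|q|\le N^k$ and $\|q\alpha-p\|<1/N$. As before $q\ne0$, and
one of $\pm(q,p)$ solves the given instance. The remaining reductions
follow by composition.

\section{Proof of Theorem \ref{balancing}}

Put $\eta=1/(4h)$, so that $(1+\eta)^3\le1+1/h$. The assertion is
invariant under scaling of $B$. After multiplying $B$ by a rational
number found by bisection, we may assume that
\begin{equation}\label{scaled}
(1+\eta)^{-3}\le|\det B|^{1/k}\le(1+\eta)^{-2}.
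\end{equation}
Let $s$ be given by Theorem~\ref{transfer}. Choose a polynomially
bounded integer $\nu>(ks/\eta)^{1/\epsilon}$ which is so large that
the oracle applies to $n=\nu ks$. Then
$\eta\nu>ks\,\nu^{1-\epsilon}\ge n^{1-\epsilon}$. By \eqref{modulus},
\eqref{scaled} and the inequality $1+\eta\ge2^\eta$,
$$m\le2^n(1+\eta)^{-k\nu}\le2^{n-\eta\nu}<2^{n-n^{1-\epsilon}}.$$
For the numbers $\xi_i=b_i/m$ the oracle thus returns an $x$ with
$|b_1x_1+\dots+b_nx_n|<1$. This sum is an integer, so $x$ is a
relation. Theorem~\ref{transfer} and \eqref{scaled} now give a
non-zero $z\in\Z^k$ with
$$\|Bz\|<1\le(1+1/h)\,|\det B|^{1/k}.$$

\section{Proof of Theorem \ref{threshold} and Corollary \ref{others}}

The lower bounds come from the following lemma. Its proof uses a
lattice tiling by cubes in which, as in Lemma~\ref{perturb}, the
entries next to the diagonal make the factor group cyclic.

\begin{lemma}\label{sat}
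Let $\Phi$ be a formula in conjunctive normal form with $v$ variables
and $c\ge1$ clauses, each having at most three literals. Put
$\ell=v+c+1$. For every $n\ge5\ell+2$ one can compute, in time
polynomial in $n$, distinct positive integers $a_1,\dots,a_n$ with
$$a_1+\dots+a_n\le2^n-1+2^{5\ell}$$
which have a relation if and only if $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
For $z\in\Z^\ell$ give the $i$th variable the value $z_i$ and its
negation the value $1-z_i$, where $1\le i\le v$. Let $L_j(z)$ be the
sum of the values of the literals in the $j$th clause. With $z_0=0$,
define $y(z)\in\Z^\ell$ by
$$
y_i(z)=\begin{cases}
4z_i-z_{i-1}-1,& 1\le i\le v+1,\\
4z_i-z_{i-1}+1-L_{i-v-1}(z),& v+2\le i\le\ell.
\end{cases}
$$
Let $\psi$ be the row vector with
$$\psi z=2(z_{v+1}+\dots+z_{\ell-1})+z_\ell.$$

Suppose that $\|y(z)\|\le3$. If $i\le v+1$ and $z_{i-1}\in\{0,1\}$,
then $|y_i(z)|\le3$ is equivalent to $z_i\in\{0,1\}$. Hence
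$z_1,\dots,z_{v+1}\in\{0,1\}$ and $0\le L_j(z)\le3$ for all $j$. If
$i\ge v+2$ and $z_{i-1}\le1$, then $4z_i\le6$, so $z_i\le1$. It
follows that $\psi z\le2c+1$, with equality only if
$z_{v+1}=\dots=z_\ell=1$. In that case $y_{v+1+j}(z)=4-L_j(z)$, so
$L_j(z)\ge1$ for all $j$, and $z_1,\dots,z_v$ satisfy $\Phi$.
Conversely, a satisfying assignment extended by
$z_{v+1}=\dots=z_\ell=1$ has $\|y(z)\|\le3$ and $\psi z=2c+1$. We have
shown that $\Phi$ is satisfiable if and only if
\begin{equation}\label{criterion}
\|y(z)\|\le3\quad\text{and}\quad\psi z\ge2c+1
\qquad\text{for some } z\in\Z^\ell,
\end{equation}
and that $\psi z=2c+1$ for every such $z$.

Write $y(z)=Mz+u$. Then $\|M\|\le8$ and $\|u\|\le2$. The matrix $M$ is
lower triangular with diagonal entries $4$. The entries directly below
the diagonal equal $-1$, because the $L_j$ involve only
$z_1,\dots,z_v$. Put
$$P=\det M=4^\ell,\qquad g=\psi\adj M,\qquad t=2cP+gu.$$
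Then $gM=P\psi$, so $M\Z^\ell\subset\Lambda(g,P)$. Modulo $2$, the
entry $g_1$ is the minor of $M$ obtained by deleting the first row and
the last column. Modulo $2$ the matrix of this minor is triangular
with unit diagonal, so $g_1$ is odd. Hence $\Lambda(g,P)$ has index
$P$, and
\begin{equation}\label{cyclic}
\Lambda(g,P)=M\Z^\ell.
\end{equation}
The first non-zero coordinate of a non-zero point of $M\Z^\ell$ is a
multiple of $4$. So $\Lambda(g,P)$ contains no non-zero point of norm
at most $3$. In particular no $g_i$ is zero.

The entries of $\adj M$ are at most $8^{\ell-1}$ in absolute value,
so $|g_i|\le2\ell\,8^{\ell-1}$. With $G=|g_1|+\dots+|g_\ell|$ we get
$G\le\frac14\ell^28^\ell$ and
$|t|\le2\ell\,4^\ell+2G\le\frac32\ell^28^\ell$. Therefore
\begin{equation}\label{sizes}
3G+|t|\le\tfrac94\,\ell^28^\ell<2^{5\ell}.
\end{equation}
Put $r=n-2\ell-1$, so that $2^rP=2^{n-1}$, and let $a_1,\dots,a_n$ be
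the numbers
$$|g_1|,\,2|g_1|,\ \dots,\ |g_\ell|,\,2|g_\ell|,\qquad
P,\,2P,\ \dots,\ 2^{r-1}P,\qquad 2^rP+t.$$
By \eqref{sizes} and $n\ge5\ell+2$ they are positive, and the last one
is larger than all the others. Their sum is
$2^n+3G-P+t\le2^n-1+2^{5\ell}$.

In a relation we may assume that the last coefficient is $-\theta$
with $\theta\in\{0,1\}$. By \eqref{digits}, a relation exists if and
only if
\begin{equation}\label{relation}
gy+jP=\theta\,(2^rP+t),\qquad \|y\|\le3,\quad|j|<2^r,
\end{equation}
has a non-zero integer solution $(y,j,\theta)$ with
$\theta\in\{0,1\}$. If $\theta=0$, then $y\in\Lambda(g,P)$, which
forces $y=0$ and $j=0$. So the first $n-1$ numbers have no relation,
and in particular all $n$ numbers are distinct.

If $\theta=1$, then $g(y-u)\equiv0\pmod P$, and by \eqref{cyclic} we
have $y=y(z)$ for some $z\in\Z^\ell$. Since $g\,y(z)=P\psi z+gu$, the
equation in \eqref{relation} reads
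$$\psi z=2c+2^r-j.$$
As $j<2^r$, this implies \eqref{criterion}. Conversely, if $z$
satisfies \eqref{criterion}, then $y=y(z)$, $j=2^r-1$ and $\theta=1$
solve \eqref{relation}.
\end{proof}

We now prove the three parts of Theorem~\ref{threshold}.

(i): Sort the numbers so that $a_1\le\dots\le a_n$, and suppose first
that there is no relation. Then at most $d$ integers between $0$ and
$a_1+\dots+a_n$ fail to be subset sums. A subset sum smaller than
$a_j$ involves only $a_1,\dots,a_{j-1}$, so $a_j\le2^{j-1}+d$. Also
$a_1+\dots+a_j\ge2^j-1$, and hence $a_j\ge2^{j-1}-(j-1)d$. Thus
\begin{equation}\label{nearpowers}
|a_j-2^{j-1}|\le nd,\qquad j=1,\dots,n.
\end{equation}
If \eqref{nearpowers} fails, we answer that a relation exists.

Assume that \eqref{nearpowers} holds and put $R=n^2d$. For a relation
$x$ consider the partial sum
$$\sigma_j=\sum_{i\le j}a_ix_i=-\sum_{i>j}a_ix_i.$$
The first expression shows that $|\sigma_j|\le2^j+R$. The second shows
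that $\sigma_j$ is within distance $R$ of a multiple of $2^j$. So
$\sigma_j$ belongs to the set $I_j$ of integers within distance $R$ of
$\{0,\pm2^j\}$, which has at most $6R+3$ elements. Starting from
$V_0=\emptyset$, compute
$$V_j=I_j\cap\bigl((V_{j-1}+\{0,\pm a_j\})\cup\{\pm a_j\}\bigr),
\qquad j=1,\dots,n.$$
Every element of $V_j$ is a non-trivial combination of
$a_1,\dots,a_j$ with coefficients $0,\pm1$. For a relation $x$ we have
$\sigma_j\in V_j$ as soon as $(x_1,\dots,x_j)\ne0$. Hence a relation
exists if and only if $0\in V_n$. The number of operations is
$O(n^3(d+1))$.

(ii): The problem is in NP. For hardness apply Lemma~\ref{sat} with a
polynomially bounded $n$ such that
\begin{equation}\label{nchoice}
(n-1)^\epsilon\ge5\ell+1.
\end{equation}

(iii): By the sparsification lemma \cite{IPZ}, the Exponential Time
Hypothesis gives a $\kappa>0$ such that the satisfiability of the
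formulas in Lemma~\ref{sat} cannot be decided in time
$O(2^{\kappa\ell})$. Taking $n=5\ell+2$ and $d=2^{5\ell}$, we see that
every positive $\gamma<\kappa/5$ has the required property.

To prove Corollary~\ref{others}, take $a$ from Lemma~\ref{sat}, again
with $n$ as in \eqref{nchoice}. By \eqref{detBa},
$$|\det B(a)|\le1+2^{5\ell-n}\le1+2^{-n+n^\epsilon}.$$
If $\Phi$ is satisfiable, then $B(a)\Z^n$ has a point of norm $1/2$.
Otherwise it has no non-zero point of norm less than $1$. This proves
part (i).

Now apply Lemma~\ref{dirform} to $B(a)$ with $h=3n2^n$. We obtain a
system \eqref{system} in dimension $k=n-1$ which is solvable if and
only if $\Phi$ is satisfiable. By \eqref{Qbound} and \eqref{nchoice},
$$\frac{Q}{N^k}\ge\frac{1-2^{-n}}{1+2^{5\ell-n}}
\ge1-2^{5\ell+1-n}\ge1-2^{-k+k^\epsilon},$$
and part (ii) follows.

\section{Proof of Theorem \ref{erdos}}

Put $\varphi(n)=2^{-n}f(n)$. The powers of two show that
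$\varphi(n)\le1/2$, and counting subset sums shows that
$\varphi(n)\ge1/(2n)$. For every sufficiently large $h$ there is a $j$
with $1\le j\le h$ and
\begin{equation}\label{slow}
\varphi(jh)\le(1+\epsilon/3)\,\varphi((j+1)h).
\end{equation}
Otherwise we would have
$$\frac{1}{2h(h+1)}\le\varphi((h+1)h)\le\frac12(1+\epsilon/3)^{-h},$$
which is false for large $h$. For each such $h$ fix a set $E_h$ of
$jh$ positive integers with distinct subset sums and largest element
$f(jh)$. Its description has length polynomial in $h$, and we use it
as advice.

Given a formula $\Phi$, put $h=5\ell+h_0$, where $h_0$ is a
sufficiently large constant depending on $\epsilon$. Let $A$ be the
set given by Lemma~\ref{sat} for $n=h$, and let $T$ exceed the sum of
$A$ by one. Then
$$T\le2^h+2^{5\ell}\le(1+\epsilon/3)\,2^h.$$
The set $A'=A\cup\{Te:\ e\in E_h\}$ has $(j+1)h$ elements. By
\eqref{slow}, its largest element is
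$$Tf(jh)\le(1+\epsilon/3)^2f((j+1)h)\le(1+\epsilon)f((j+1)h).$$
In a relation for $A'$ the contribution of $A$ is divisible by $T$ and
smaller than $T$ in absolute value, so it is zero. The coefficients of
the other elements then vanish by the choice of $E_h$. Thus $A'$ has a
relation if and only if $A$ has one, that is, if and only if $\Phi$ is
satisfiable. An algorithm as in the theorem would therefore decide
satisfiability in polynomial time with polynomial advice.

\end{document}
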